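\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Reducing spheres and Property G}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ni's conjecture that a null-homologous knot with irreducible complement in a reducible $3$--manifold has Property G: its zero surgery remembers the Thurston norm of every Seifert class, and whether that class is fibered. More generally, the conclusion holds whenever a surgery of nonzero slope on the knot is reducible.
\end{abstract}

\section{Introduction}

Let $K$ be a null-homologous knot in a closed, connected, oriented $3$--manifold $Y$. A surface $F$ bounded by $K$ closes up to a surface $\widehat F$ in the zero surgery $Y_0(K)$, and one can ask how much $\widehat F$ remembers about $F$. In $S^3$ the answer was found by Gabai \cite{G3}.

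\begin{thm*}[Gabai]
If $F$ is a Seifert surface of least genus for $K\subset S^3$, then $\widehat F$ minimizes the Thurston norm in its homology class. The manifold $S^3_0(K)$ is a surface bundle only when $K$ is fibered.
\end{thm*}

Ni \cite{NiSphere} turned these two conclusions into a definition, which we now recall.

\begin{defn}
A {\it Seifert-like surface} for $K$ is an oriented, possibly disconnected surface with boundary $K$. A properly embedded surface $S$ in a compact $3$--manifold $M$ is {\it taut} if it is incompressible, minimizes the Thurston norm in $H_2(M,\partial S)$, and has no nonempty null-homologous union of components.
\end{defn}

\begin{defn}
The knot $K$ has {\it Property G} if it satisfies the following.

\noindent(G1) For each Seifert-like surface $F$ which is taut in the knot exterior, $\widehat F$ is taut in $Y_0(K)$.

\noindent(G2) For each Seifert surface $F$ such that $[\widehat F]$ is the fiber class of a fibration $Y_0(K)\to S^1$, the knot $K$ is fibered with fiber class $[F]$.
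\end{defn}

Suppose that $Y$ is reducible and $Y-K$ is irreducible. Gabai \cite{G3} obtained Property G when $H_1(Y)$ is torsion-free. Ni \cite{NiSphere} used twisted Heegaard Floer homology to obtain it when $Y$ contains a non-separating sphere, and later conjectured that neither assumption is needed \cite{NiFour}. The obstacle for Gabai's method is a lens space summand of $Y$. The same exception appears in the work of Taylor \cite{TExc} and Baker--Taylor \cite{BT} on fillings which lower the Thurston norm. Taylor \cite{TBand} has also proved an index inequality for $2$--handle additions, using a different kind of hierarchy. Outside its exceptional cases, that inequality should offer another route to (G1); we make no use of it. Property G is also known for knots in $L$--spaces \cite{NiFibred,AiNi,NiSphere}, and under certain conditions on the $4$--genus \cite{NiFour}.

Our main theorem is Ni's conjecture.

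\begin{thm}\label{thm:Main}
Let $K$ be a null-homologous knot in a closed, oriented, reducible $3$--manifold $Y$. If $Y-K$ is irreducible, then $K$ has Property G.
\end{thm}

The meridian plays no special role in the proof. Below, $X(\alpha)$ is the Dehn filling of $X$ along $\alpha$, ``essential'' means incompressible and $\partial$--incompressible, and $S^3$ is not counted as a lens space.

\begin{thm}\label{thm:General}
Let $K\subset Y$ be a null-homologous knot with irreducible exterior $X$, and let $\alpha$ be any slope other than the zero slope. Suppose that either

\noindent{\rm(a)} $X(\alpha)$ is reducible, or

\noindent{\rm(b)} $X$ contains an essential planar surface with boundary slope $\alpha$, and $X(\alpha)$ is not a lens space.

\noindent Then $K$ has Property G.
\end{thm}

\begin{cor}\label{cor:Aspherical}
If a null-homologous knot $K\subset Y$ with irreducible exterior fails Property G, then $Y$ is aspherical and the exterior contains no essential meridional planar surface.
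\end{cor}

Aspherical examples exist. The Brieskorn sphere $\Sigma(2,5,7)$ bounds a Mazur manifold \cite{AK}, so it contains a knot with irreducible exterior and zero surgery $S^1\times S^2$. This knot fails (G1). Taking a connected sum away from the knot shows that Theorem~\ref{thm:Main} needs $Y-K$ to be irreducible. Ni has also conjectured that all null-homotopic knots have Property G \cite{NiFour}. We do not prove this, because our arguments require an embedded planar surface.

We follow the sutured manifold method of Gabai \cite{G3} and Scharlemann \cite{S1,S2}. When a reducing sphere meets the knot $n$ times, an argument of Hoffman \cite{Hof} shows that their index count can fail only by becoming the equality $2n-4=2n-4$. The new point is to exclude this equality. We do so by using the fact that the dual knot meets $\widehat F$ just once, which puts a linear order on its intersections with the later surfaces of a hierarchy.

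Section~2 contains the background on sutured manifolds. In Section~3 we study disks which the dual knot always crosses in the same direction. Section~4 determines the end of a hierarchy, and Section~5 deduces the theorems.

\section{Preliminaries on sutured manifolds}

\subsection{The planar surface}

We assume the hypotheses of Theorem~\ref{thm:General} throughout. Write $Y_0=Y_0(K)$, and let $\Delta\ge1$ be the distance between $\alpha$ and the zero slope. Let $K_0\subset Y_0$ and $K_\alpha\subset X(\alpha)$ be the cores of the filling solid tori. Fix a taut Seifert-like surface $F$, and orient $K_0$ so that $K_0\cdot\widehat F=1$.

In case (a), choose a sphere $\widehat Q\subset X(\alpha)$ which bounds no ball and meets $K_\alpha$ as few times as possible. Then $Q=\widehat Q\cap X$ is essential. In case (b) we may assume that $X(\alpha)$ is irreducible; we let $Q$ be a connected essential planar surface of slope $\alpha$ and cap it off to a sphere $\widehat Q$.

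Put $n=|\partial Q|$. Since $\alpha$ has infinite order in $H_1(X)$, the number $n$ is even, and $n\ge2$. The manifold $X$ is not a solid torus, so $F$ has no disk component.

\subsection{Taut sequences}

We use the terminology of \cite{G1,G2}. In particular, no boundary component of a decomposing surface bounds a disk in $R_\pm$. The annuli of a sutured structure will be called sutures, and a sphere which bounds a ball counts as compressible. We recall from \cite[Section~3]{G1} that decomposing along a product disk or an incompressible product annulus does not affect tautness. Also, the complement of a taut surface in an irreducible manifold is taut, and a surface with taut complement is incompressible and norm minimizing.

Consider a triple $(M,\gamma,\beta)$, where $(M,\gamma)$ is a sutured manifold in $Y_0$ and $\beta=K_0\cap M$ consists of arcs running from $R_-$ to $R_+$. The endpoints of $\beta$ are called {\it vertices}. The exterior $N=M\cap X$ is again a sutured manifold. Its {\it outer} sutures are those of $\gamma$, and its {\it inner} sutures are the annuli around the arcs. For a surface $S\subset Y_0$ we write $S^\circ=S\cap X$.

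\begin{defn}
Let $(M_1,\gamma_1,\beta_1)$ be obtained by cutting $(Y_0,K_0)$ along $\widehat F$. A {\it taut sequence} is a sequence
$$(M_1,\gamma_1,\beta_1)\stackrel{S_1}{\rightsquigarrow}\cdots\stackrel{S_{k-1}}{\rightsquigarrow}(M_k,\gamma_k,\beta_k)$$
in which all intersections of $S_j$ with $\beta_j$ are positive, $S_j^\circ$ is a decomposing surface in the exterior $N_j$, and every $N_j$ is taut.
\end{defn}

Tautness of $N_j$ is what Scharlemann calls $\beta_j$--tautness of $M_j$ \cite[Lemma~2.3]{S2}. His hierarchies use conditioned surfaces with no separating closed component, product disks, and product annuli with essential ends \cite[Definition~2.1]{S2}. Following \cite{TExc}, we call these surfaces {\it allowable}. The next statement is \cite[Theorem~4.19 and Corollary~3.9]{S1}; see also \cite[Theorem~2.5 and Corollary~2.7]{S2}.

\begin{thm}[Scharlemann]\label{thm:Sch}
{\rm(1)} Every taut sequence can be continued along allowable surfaces to a taut sequence whose last term satisfies $H_2(M_k,\partial M_k)=0$. In particular, $\partial M_k$ is then a union of spheres.

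{\rm(2)} Suppose that a sequence of decompositions along allowable surfaces leads from a sutured manifold $(M,\gamma)$ to a taut one. If no component of $M$ is a solid torus without sutures, then $(M,\gamma)$ is taut.
\end{thm}

\subsection{The index}

Let $N$ be the exterior of a triple. The components of $Q\cap N$ are called {\it pieces}. We say that $Q$ is in {\it good position} if the pieces meet the sutures in spanning arcs, each piece is $\pi_1$--injective in $Q$, and no piece is a disk with boundary in $R_\pm$. The spanning arcs are the {\it sides} of the pieces, and each side is inner or outer. The boundary arcs between consecutive sides are {\it level arcs}. They lie alternately in $R_+$ and $R_-$.

The {\it index} of a surface $q$ with $2m$ sides is
$$I(q)=2m-2\chi(q).$$
In good position every piece has $I(q)\ge0$. A disk with two sides is a {\it rectangle}, and a disk with four sides is a {\it saddle}.

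Isotope $Q$ so that $\partial Q$ is transverse to a foliation of $\partial X$ by longitudes, and so that $Q\cap F$ has no trivial circles. Cutting $Q$ along $Q\cap F$ gives a surface $Q_1\subset N_1$ in good position, with $I(Q_1)=-2\chi(Q)=2n-4$. The next lemma is a form of \cite[Lemmas~7.5 and~7.6]{S1}. We give the proof because we need to keep track of the whole surface $Q$.

\begin{lem}\label{lem:Index}
Given a taut sequence, $Q$ can be isotoped rel boundary into good position with respect to $N_k$. Moreover, as a subsurface of $Q$, the surface $Q_k=Q\cap N_k$ is obtained from $Q_1$ by operations of the following kinds: cutting along a circle; cutting along an arc, creating either two new sides or none; deleting an annulus without sides.
\end{lem}
\begin{proof}
Suppose that $Q_j$ has been constructed, and put $S=S_j^\circ$. Arrange that the sides of $Q_j$ miss the arcs of $S$ in the sutures, and that each side meets each circle of $S$ in its suture once. Now apply the following moves for as long as possible.

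(i) Remove a circle of $Q_j\cap S$ which is trivial in $S$. This uses the $\pi_1$--injectivity of $Q_j$ and the irreducibility of $N_j$.

(ii) Remove a bigon between $\partial Q_j$ and $\partial S$ in $R_\pm(N_j)$.

(iii) If an arc of $Q_j\cap S$ and an arc in $R_\pm(N_j)$ bound a disk in $S$ whose interior misses $Q_j$, push $Q$ across this disk and out of $N_j$. This cuts $Q_j$ along the arc and creates no sides. If a disk with boundary in $R_\pm$ appears, push it out as well, which is possible by tautness. In that event we have either left the abstract surface $Q_j$ unchanged or deleted an annulus without sides.

Each move lowers $(|\partial Q_j\cap\partial S|,|Q_j\cap S|)$ lexicographically, so the process stops. Let $Q_{j+1}=Q_j\cap N_{j+1}$. Each endpoint of an arc of $Q_j\cap S$ creates one new side.

Suppose that a curve of $\partial Q_{j+1}$ bounds a disk in, say, $R_+(N_{j+1})$, and take an innermost such disk $d$. The surface $R_+(N_{j+1})$ is glued from $S$ and parts of $R_+(N_j)$ along $\partial S\cap R_+(N_j)$. None of the closed gluing curves lies in $d$, since they are essential in $N_j$. If $d$ meets the gluing curves, an outermost subdisk allows move (ii) or (iii). If it does not, then either move (i) applies or $Q_j$ was not in good position. So no such curve exists. It follows that $Q_{j+1}$ has no disk without sides and that we have cut only along arcs and essential circles. Hence $Q_{j+1}$ is in good position.
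\end{proof}

None of these operations increases the index, so the pieces $q$ of $Q_k$ satisfy
\begin{equation}\label{eq:Total}
\sum_q I(q)\le 2n-4.
\end{equation}

There is also a local form of this inequality. Take some level arcs of $Q_k$ which join inner sides to inner sides, push them slightly into $Q_k$, and cut $Q_1$ along them. Call the resulting components {\it regions}. The sides of a region are its arcs on $\partial X$. Apart from thin rectangles, each piece lies in a single region. The operations of Lemma~\ref{lem:Index} take place away from the chosen arcs, so every region $\mathcal R$ satisfies
\begin{equation}\label{eq:Local}
\sum_{q\subset\mathcal R} I(q)\le I(\mathcal R).
\end{equation}

\subsection{The sutured Floer polytope}

The material of this subsection is needed only for (G2). Let $N$ be a connected, taut, balanced sutured manifold with $H_2(N)=0$. Fix a trivialization $t$ of the standard plane field along $\partial N$. The polytope $P(N)\subset H^2(N,\partial N;\mathbb R)$ is the convex hull of the classes $c_1(\mathfrak s,t)$ with $SFH(N,\mathfrak s)\ne0$. It is nonempty.

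Call $N$ {\it reduced} if every incompressible product annulus is parallel to a suture. A {\it horizontal surface} is an incompressible surface without closed components which has the same boundary (up to isotopy in the sutures), homology class and Euler characteristic as $R_+$. Call $N$ {\it horizontally prime} if every horizontal surface is parallel to $R_+$ or $R_-$. One can always cut $N$ along finitely many horizontal surfaces into horizontally prime parts \cite[Section~2]{J2}.

\begin{thm}[Juh\'asz]\label{thm:Juh}
{\rm(1)} Let $S\subset N$ be a decomposing surface without closed components, such that each component of $R_\pm$ contains at most one closed curve of $\partial S$ and this curve is non-separating. There is a number $c(S,t)$, with $c(S,t)-\chi(S)$ determined by $t$ and the oriented curves $\partial S$ in the sutured boundary, such that
$$\langle z,[S]\rangle\ge c(S,t)\quad\text{for all }z\in P(N).$$
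Equality holds for some $z$ if $S$ gives a taut decomposition.

{\rm(2)} If $N$ is reduced and horizontally prime, then $P(N)$ has nonempty interior.
\end{thm}

These statements are \cite[Theorems~2 and~3]{J2}, together with the decomposition formula \cite[Theorem~1.3]{J1} for the case of equality.

\section{Properties of coherent disks}

The sphere $\widehat Q$ meets the filling solid torus of $X(\alpha)$ in meridian disks $u_i$, $i\in\mathbb Z/n$, numbered in cyclic order. Let $H_{i,i+1}$ be the part of the solid torus between $u_i$ and $u_{i+1}$.

\begin{defn}
An embedded disk $D\subset Y_0$ is {\it coherent} if it meets the filling solid torus in $r\ge1$ meridian disks, all with the same sign. These are its {\it vertices}. We assume that $D$ is transverse to $Q$ and that each vertex meets each $\partial u_i$ in $\Delta$ points, which carry the {\it label} $i$. An arc of $Q\cap D$ is an {\it edge} if both of its ends are on vertices, and a {\it ghost} if exactly one is.
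\end{defn}

Circles of $Q\cap D$ which are trivial in $D^\circ$ can be removed by isotoping $Q$, without changing the edges or ghosts. In this section we assume that there are none.

Since all vertices have the same sign, an edge joins oppositely oriented components of $\partial Q$. So its two labels are distinct, and they have opposite parity if $\widehat Q$ separates. No face of the graph in $D$ is a monogon, since $Q$ is $\partial$--incompressible.

\subsection{Scharlemann faces}

A {\it Scharlemann face} with labels $i,i+1$ is a disk face of the graph all of whose corners lie on $H_{i,i+1}$. It has at least two corners. A label is {\it special} if it is a label of a Scharlemann face of $D$.

Edges with labels $1,2$ are called $12$--edges. Two of them divide $\widehat Q-(u_1\cup u_2)$ into two {\it bigons}. For a bigon $B$, let $|B|$ be the number of disks $u_i$ inside it.

\begin{lem}\label{lem:Scharlemann}
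Suppose that $D$ has a Scharlemann face $E$, with labels $1,2$.

\noindent{\rm(1)} We are in case {\rm(a)}, and $\widehat Q$ separates.

\noindent{\rm(2)} Let $B$ be a closed bigon containing all edges of $E$. Let $\Omega$ be a regular neighborhood of $B\cup H_{12}\cup E$ in the side of $\widehat Q$ which contains $E$. Then $\partial\Omega$ is a sphere bounding no ball, and $2|B|+2\ge n$.

\noindent{\rm(3)} The only special labels are $1$ and $2$.
\end{lem}
\begin{proof}
A regular neighborhood of $\widehat Q\cup H_{12}\cup E$ is a twice punctured lens space. This excludes case (b). Its boundary consists of a copy of $\widehat Q$ and a sphere meeting $K_\alpha$ in $n-2$ points. The latter bounds a ball, so $\widehat Q$ separates.

The manifold $\Omega$ is a punctured lens space. Its complement is not a ball, because $X(\alpha)$ is reducible. As $\partial\Omega$ meets $K_\alpha$ in $2|B|+2$ points, we get (2).

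Let $E'$ be a Scharlemann face with a different pair of labels. Its edges lie in a single one of the bigons into which the edges of $E$ divide $\widehat Q$. Let $B$ be the complementary bigon, and define $B'$ symmetrically. Then $B$ and $B'$ are disjoint, and neither contains a disk $u_i$ whose label belongs to $E$ or $E'$. So $|B|+|B'|\le n-3$, contrary to (2).
\end{proof}

\subsection{Cycles with a fixed label}

The next proposition is due to Hoffman \cite{Hof} for knots in $S^3$, and to Lee, Oh and Teragaito \cite{LOT} for hyperbolic manifolds. We need it without either hypothesis, so we include a proof. The configuration found in Step~2 is theirs.

\begin{prop}\label{prop:Forest}
If the label $x$ is not special, then the edges of $D$ with an end labelled $x$ contain no cycle.
\end{prop}
\begin{proof}
Let $\Gamma_x$ consist of these edges and all the vertices, and suppose that it has a cycle. A vertex enclosed by a cycle has no ghosts. So any other component of $\Gamma_x$ enclosed by the cycle has at least as many edges as vertices, and contains a cycle itself. Passing to an innermost component, we find a disk face $\Phi$ of $\Gamma_x$, which we regard as an abstract polygon.

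\medskip\noindent{\it Step 1. Descending polygons.}
Orient $\partial\Phi$ so that the labels increase along the corners. No corner has the label $x$ in its interior. Hence the labels on each corner lift to an interval of integers in $[x,x+n]$, and we call these integers {\it heights}. Every edge of $\partial\Phi$ either starts at height $x+n$ or ends at height $x$. In particular it {\it descends}: it ends lower than it starts.

The edges of $D$ inside $\Phi$ are chords of this polygon. Each chord descends as part of the boundary of exactly one of its two sides. Any set of chords cuts $\Phi$ into polygons whose dual graph is a tree, and an oriented tree has a sink. So one of these polygons has only descending edges.

Apply this to the set of all chords. Along the resulting polygon, each corner rises by one and each edge falls by at least one. So each edge falls by exactly one, and the polygon is a Scharlemann face. Let its labels be $1,2$. Then Lemma~\ref{lem:Scharlemann} applies, $n\ge4$, and we may take $3-n\le x\le0$. Call the side of $\widehat Q$ containing $H_{12}$ {\it black} and the other side {\it white}.

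\medskip\noindent{\it Step 2. A tree of faces.}
Now use all chords except the $12$--edges. We get a polygon $C$ whose edges descend and are not $12$--edges. Only the heights $1$ and $2$ can occur in the interior of a corner of $C$.

Suppose that the largest height $b$ on $C$ is at least $4$. A corner ending at $b$ is then $[b-1,b]$, and the preceding corner must also end at $b$. So $C$ is a Scharlemann face with labels $b-1,b$, contrary to Lemma~\ref{lem:Scharlemann}. In the same way, no height on $C$ is negative. By parity, the edges of $C$ are of the types $3\to2$, $3\to0$ and $1\to0$, so its corners are $[0,1]$, $[2,3]$ or $[0,3]$. There is a corner $[0,3]$, since otherwise $C$ would be a Scharlemann face with labels $0,1$ or $2,3$.

Thus $C$ contains $e>0$ chords, all of them $12$--edges. They cut $C$ into $s$ black faces and $w$ white faces, where
\begin{equation}\label{eq:Tree}
s+w=e+1.
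\end{equation}
The black faces are Scharlemann faces, and each chord belongs to exactly one of them. So $e\ge2s$ and $w\ge2$. A white face has corners $[0,1]$ and $[2,3]$ only. It is adjacent to a chord, so it has corners of both kinds and an edge with labels $3,0$.

Consequently $u_0$ and $u_3$ lie in the same one of the bigons into which the chords of $C$ divide $\widehat Q$. This bigon also contains every edge of a white face which is not a chord. Starting from it, number the chords $\varepsilon_1,\dots,\varepsilon_e$ in their order on $\widehat Q$.

Let $j$ be least such that $\varepsilon_1,\dots,\varepsilon_j$ include an edge of every white face. Then let $i$ be greatest such that $\varepsilon_i,\dots,\varepsilon_j$ still do so. Let $f$ and $f'$ be the white faces containing $\varepsilon_i$ and $\varepsilon_j$. Then $f\ne f'$, the face $f'$ has no chord before $\varepsilon_j$, and neither face has a chord strictly between $\varepsilon_i$ and $\varepsilon_j$.

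Let $B$ be the closed bigon from $\varepsilon_i$ to $\varepsilon_j$ which misses $u_0$ and $u_3$. It contains at least $w$ chords, so by (\ref{eq:Tree}) it omits at most $s-1$. Hence it contains all edges of some black face $E$, and
\begin{equation}\label{eq:Big}
2|B|+2\ge n.
\end{equation}

\medskip\noindent{\it Step 3. A better sphere.}
We use the following fact. If three disks have a common boundary and disjoint interiors, and two of the three resulting spheres bound balls, then so does the third.

Tubing $\widehat Q$ along $H_{01}$ and $H_{23}$ gives a surface $\Theta$ of genus two. The curves $\partial f$ and $\partial f'$ are disjoint in $\Theta$. Each of them runs over both tubes, and over each tube in only one direction, so both are non-separating.

Suppose that they are not parallel. Let $B_1$ be the disk complementary to $B$ in $\widehat Q$. A regular neighborhood of $B_1\cup H_{01}\cup H_{23}\cup f\cup f'$ in the white side is bounded by a sphere. After shrinking $B$ slightly, we may write this sphere as $B_1\cup B_2$. The disks $B_1$ and $B_2$ meet $K_\alpha$ in $n-|B|$ and $n-|B|-4$ points. So $B\cup B_2$ meets $K_\alpha$ in $n-4$ points, and by (\ref{eq:Big}) the sphere $B_1\cup B_2$ meets it in at most $n-2$ points. Both bound balls. Hence so does $\widehat Q=B\cup B_1$, a contradiction.

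Suppose instead that $\partial f$ and $\partial f'$ bound an annulus $A\subset\Theta$. The curves $\partial u_0,\dots,\partial u_3$ cut $A$ into strips running from $\partial f$ to $\partial f'$. The strip adjacent to $\varepsilon_i$ is a bigon which ends at a chord of $f'$, and it contains neither $u_0$ nor another edge of $f'$. So this strip is $B$. Let $B_2$ be the disk $\overline{A-B}\cup f\cup f'$, with its interior pushed into the white side. It meets $K_\alpha$ at most $n-4-|B|$ times. Write the sphere $\partial\Omega$ of Lemma~\ref{lem:Scharlemann} as $B\cup B_1$, so that $B_1$ meets $K_\alpha$ in $|B|+2$ points. Again $B\cup B_2$ and $B_1\cup B_2$ meet $K_\alpha$ fewer than $n$ times and bound balls. Hence $\partial\Omega$ bounds a ball, a contradiction.
\end{proof}

\subsection{The number of ghosts}

\begin{cor}\label{cor:Ghosts}
A coherent disk has at least $\Delta(n-2)$ ghosts. If $n\ge4$ and it has exactly $n-2$ ghosts, then $\Delta=1$, the ghosts have distinct labels, no edge is a loop, and $r\ge2$.
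\end{cor}
\begin{proof}
At least $n-2$ labels are not special. Such a label occurs $\Delta r$ times, and by Proposition~\ref{prop:Forest} it occurs on at most $r-1$ edges. So it occurs on at least $\Delta$ ghosts. This proves the inequality and the first two assertions about equality.

By the proposition, both labels of a loop are special. So its two ends are adjacent on its vertex $v$. If the loop encloses none of the other ends at $v$, it encloses either a monogon or a coherent disk without ghosts. Otherwise it encloses all of them, and the enclosed disk together with $v$ has a neighborhood which is a coherent disk without ghosts. These are all impossible, so there are no loops. Finally, if $r=1$ there would now be $n$ ghosts.
\end{proof}

\section{The end of a hierarchy}

This section is devoted to the following result.

\begin{prop}\label{prop:End}
If the last term $(M,\gamma,\beta)$ of a taut sequence satisfies $H_2(M,\partial M)=0$, then every component of $M$ is a rational homology ball with exactly one suture.
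\end{prop}

Put $Q$ in good position by Lemma~\ref{lem:Index}. If some piece is a rectangle with an outer side, decompose the exterior $N$ along it. When the other side is inner, two sutures merge into one, which we declare to be outer. This removes an arc from $\beta$ and changes $(M,\gamma)$ only by an isotopy. When both sides are outer, a component of $M$ splits in two and the number of sutures goes up by one.

These operations preserve the tautness of $N$ and the inequalities (\ref{eq:Total}) and (\ref{eq:Local}). They also preserve the existence of a boundary sphere without sutures, and of a component with at least two sutures. These two possibilities are what we have to exclude. So for the rest of the section we assume that {\it no rectangle has an outer side}.

A disk in $\partial M$ which contains vertices, all in $R_+$ or all in $R_-$, becomes a coherent disk when pushed slightly into $M$. For a disk component $D$ of $R_\pm$, the edges and ghosts correspond to level arcs of pieces. We write $g_D(q)$ for the number of ghosts of $D$ on the piece $q$.

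\subsection{Two counting lemmas}

Recall that $K_0$ meets $\widehat F$ once. Given a coherent disk in $\partial M$, number its vertices $1,\dots,r$ in the order in which $K_0$ meets them after leaving $\widehat F$. Each side of $Q_1$ passes through the vertices in this order.

\begin{lem}\label{lem:OneGhost}
Every coherent disk in $\partial M$ has a ghost.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:Ghosts} we may assume that $n=2$. Then $Q$ is an annulus and $Q_1$ consists of rectangles. Every edge joins the two sides of a rectangle. If there are no ghosts, the edges in each rectangle match the $r$ points on one side with those on the other, in order. So all edges are loops and every vertex has a loop. An innermost loop bounds a monogon, which is impossible.
\end{proof}

The next lemma is the key step. The idea of orienting edges by a linear order and counting changes of direction comes from the theory of one-relator products, in particular from Duncan and Howie \cite{DH}.

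\begin{lem}\label{lem:Order}
Suppose that $n\ge4$, and that $D$ is a disk component of $R_\pm$ with exactly $n-2$ ghosts. Then some piece $q$ satisfies $2g_D(q)>I(q)$.
\end{lem}
\begin{proof}
Suppose not. Cut $Q_1$ into regions along the edges of $D$. By Corollary~\ref{cor:Ghosts} we have $\Delta=1$, so $Q_1$ has $n$ sides. Identify each of them with $[0,r+1]$, in such a way that it passes the $i$th vertex at $i$. A side of a region is then an interval $[a,b]$, and its interior contains $b-a-1$ ends of ghosts. If $g(\mathcal R)$ is the number of ghost ends on the sides of $\mathcal R$, then (\ref{eq:Local}) and our assumption give
\begin{equation}\label{eq:Cost}
I(\mathcal R)\ge2g(\mathcal R).
\end{equation}

Consecutive sides of a region are joined by an edge of $D$ or by an arc of $Q\cap F$. Such an arc joins two lower ends or two upper ends. By Corollary~\ref{cor:Ghosts}, an edge of $D$ joins two different vertices.

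Call a side $[a,b]$ {\it good} if the arc at $a$ lies in $F$ or leads to a higher vertex, and the arc at $b$ lies in $F$ or leads to a lower vertex. Every side of $Q_1$ contains a good side of a region, namely the first interval which satisfies the condition at $b$. So there are at least $n$ good sides in all.

Let $\mathcal R$ be a region with $2m$ sides, of which $k$ are good. We claim that
\begin{equation}\label{eq:Good}
I(\mathcal R)\ge2k.
\end{equation}
If $k<m$, this follows from $I(\mathcal R)\ge2m-2$. So suppose that $k\ge m$. Put $\epsilon=1$ on the good sides and $\epsilon=-1$ on the others. Summing over the sides of $\mathcal R$, we have
$$g(\mathcal R)\ \ge\ \sum\epsilon\,(b-a-1)\ =\ 2r(k-m)-\sum\epsilon\, a-\sum\epsilon\,(r+1-b).$$
Group the terms of the last two sums according to the arcs joining the sides. An arc in $F$ contributes $0$. If an edge joins lower ends $i<j$, the side starting at $j$ is not good, so the edge contributes at least $j-i\ge1$. If an edge joins upper ends $i<j$, the side ending at $i$ is not good, and again the edge contributes at least $j-i\ge1$.

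No side equals $[0,r+1]$, because $r\ge2$ and the ghosts have distinct labels. So at least $m$ of the $2m$ joining arcs are edges of $D$. Therefore
$$g(\mathcal R)\ge2r(k-m)+m\ge k,$$
and (\ref{eq:Good}) follows from (\ref{eq:Cost}).

Summing (\ref{eq:Good}) over all regions gives $2n-4=I(Q_1)\ge2n$, which is absurd.
\end{proof}

\subsection{Only one suture}

\begin{proof}[Proof of Proposition~\ref{prop:End}]
A boundary sphere without sutures contains a vertex, since $N$ is taut. Removing a small disk from it leaves a coherent disk without ghosts, contrary to Lemma~\ref{lem:OneGhost}. So every boundary sphere has a suture.

Suppose that a component $M'$ of $M$ has at least two sutures. Then $\partial M'$ contains disk components $D_1,D_2$ of $R_+\cup R_-$ which are bounded by different sutures $\sigma_1,\sigma_2$. Each $D_i$ contains a vertex, for otherwise the tautness of $N$ would make $M'$ a ball with one suture. Let $E_i$ be the component of $R_+\cup R_-$ on the other side of $\sigma_i$. It is neither $D_1$ nor $D_2$. Write $g_i=g_{D_i}$.

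\medskip\noindent{\it Step 1. The index count is an equality.}
As in \cite{G3,S1}, we first show that every piece satisfies
\begin{equation}\label{eq:Two}
g_1(q)+g_2(q)\le I(q).
\end{equation}
Let $q$ have $2m$ sides and at least one ghost. It is not a rectangle, so $I(q)\ge m$, with equality only for a saddle. If its ghosts all lie in $R_+$, or all in $R_-$, there are at most $m$ of them. Otherwise $q$ has a level arc in $E_1$ and another in $E_2$, so it has at most $2m-2\le I(q)$ ghosts. This proves (\ref{eq:Two}).

By (\ref{eq:Total}), the disks $D_1$ and $D_2$ together have at most $2n-4$ ghosts. Lemma~\ref{lem:OneGhost} shows that $n\ge4$. By Corollary~\ref{cor:Ghosts}, each $D_i$ has exactly $n-2$ ghosts, and (\ref{eq:Two}) is an equality for every piece. Hence a piece which has sides is one of the following:

\noindent(A) a rectangle with two inner sides;

\noindent(B) a disk whose level arcs are all ghosts, except for one in $E_1$ and one in $E_2$, where $D_1$ and $D_2$ have opposite signs;

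\noindent(C) a saddle with one ghost in each $D_i$, where $D_1$ and $D_2$ have the same sign;

\noindent(D) a saddle with two ghosts in the same $D_i$.

In the first three cases $2g_1(q)=I(q)$. So Lemma~\ref{lem:Order} will give a contradiction once we exclude (D). A saddle of type (D) has two inner sides and two sides on $\sigma_i$. The latter are either consecutive or opposite.

\medskip\noindent{\it Step 2. Consecutive outer sides.}
The list has the following consequence, which also holds with the indices exchanged.

\smallskip\noindent$(*)$ {\it A level arc in $D_1$ which is not a ghost belongs either to a rectangle, or to a saddle of type {\rm(D)} with consecutive sides on $\sigma_2$.}
\smallskip

\noindent Neither of these pieces meets $\sigma_1$. So $\sigma_1$ contains exactly $n-2$ sides.

Suppose that $q$ has type (D), with consecutive sides on $\sigma_1$. Every disk component of $R_\pm$ in $\partial M'$ is then bounded by $\sigma_1$ or $\sigma_2$. Indeed, Step~1 applied to any other such disk and to $D_2$ would give $I(q)=0$. It follows that $E_1$ is a disk or an annulus. So the level arc of $q$ joining its two outer sides cuts off a disk $d$ from $E_1$.

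If $d$ contains a vertex, it gives a coherent disk with at most $n-4$ ghosts. If it does not, then a neighborhood of $D_1\cup\sigma_1\cup d$ in $\partial M$ is a coherent disk with at most $n-4$ ghosts. Both contradict Corollary~\ref{cor:Ghosts}. By symmetry, consecutive sides on $\sigma_2$ do not occur either.

\medskip\noindent{\it Step 3. Opposite outer sides.}
Suppose that $q$ has type (D), with opposite sides on $\sigma_1$. We may assume that $D_1\subset R_+$. By $(*)$ and Step~2, every edge of $D_1$ belongs to a rectangle.

The graph of edges in $D_1$ is connected. To see this, fill in the bounded faces of one of its components and take a neighborhood. This is a coherent disk, so each component carries at least $n-2$ of the ghosts of $D_1$.

Take a regular neighborhood of these rectangles together with the arcs of $\beta$ which end in $D_1$. It is a product, and its frontier consists of product annuli. All but one of these annuli have an end bounding a disk in $D_1^\circ$, so by tautness they cut off products $D^2\times I$ from $N$. Adding these products, we obtain $W=P\times I\subset M$. Here $P$ is a disk, and $P\times\{1\}\subset D_1$ contains all vertices of $D_1$. The two level arcs of $q$ in $R_-$ join $P\times\{0\}$ to $\sigma_1$, so $P\times\{0\}\subset E_1$.

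The disk $\overline{q-W}$ meets the annulus
$$A=(\partial P\times I)\cup\overline{D_1-P\times\{1\}}\cup\sigma_1$$
in two spanning arcs. A regular neighborhood $U$ of their union in $\overline{M-W}$ is therefore an $I$--bundle over a surface of Euler characteristic $-1$. Its horizontal boundary $\partial_hU$ is a connected subsurface of $E_1^\circ$, hence a sphere with four holes. Its vertical boundary consists of $A$ and one more annulus $A'$.

If both curves of $\partial A'$ are essential in $R_-(N)$, then replacing $\partial_hU$ by $A\cup A'$ gives a surface homologous to $R_-(N)$ whose norm is smaller by two. This contradicts tautness. So one of them is inessential, and by tautness $A'$ cuts off a product $D^2\times I$ from $N$. But then $M'=W\cup U\cup(D^2\times I)$, and $\sigma_1$ is its only suture. This contradiction excludes (D).

Thus every component of $M$ has one suture and one boundary sphere. Since $H_2(M,\partial M)=0$, it is a rational homology ball.
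\end{proof}

\begin{cor}\label{cor:Taut}
For every term $(M_j,\gamma_j,\beta_j)$ of a taut sequence, $(M_j,\gamma_j)$ is the connected sum of a taut sutured manifold with rational homology spheres.
\end{cor}
\begin{proof}
Continue the sequence from $M_j$ by Theorem~\ref{thm:Sch}(1), and apply Proposition~\ref{prop:End}. Replace each of the final rational homology balls by a ball, in all the terms of the sequence. The surfaces $S_j,S_{j+1},\dots$ remain allowable, and the last term becomes taut. No component is a solid torus without sutures, since such a component would miss the arcs and contradict the tautness of $N_j$. Now apply Theorem~\ref{thm:Sch}(2).
\end{proof}

\section{Property G}

Condition (G1) will follow at once from Corollary~\ref{cor:Taut}. For (G2) we need to recognize products. Let $\mathcal P$ be the set of triples $(M,\gamma,\beta)$ which occur as a component of a term of a taut sequence, and for which $(M,\gamma)$ is a product $G\times I$ and $\beta$ is a single arc. The surface $G$ is not a sphere, because $F$ has no disk component and $X$ is irreducible. By excision, the exterior $N$ satisfies $H_*(N,R_-(N))=0$. In particular $N$ is balanced and $H_2(N)=0$.

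\begin{lem}\label{lem:Disk}
For a triple in $\mathcal P$ with $G$ a disk, $N$ is a product.
\end{lem}
\begin{proof}
Here $N$ is the exterior of a knot in $S^3$, with one inner and one outer meridional suture. Put $Q$ in good position. Each of the disks $R_\pm$ has one vertex and no monogon, so it has no edges. Thus two inner sides of a piece are never consecutive, and a piece with $k$ inner sides has at least $2k$ sides.

There are $\Delta n$ inner sides in all. By (\ref{eq:Total}), some piece with $k$ inner sides has index less than $2k$. It must be a disk whose sides are alternately inner and outer. Its boundary is essential in the torus $\partial N$, so the knot is trivial.
\end{proof}

The next proof compares the decompositions given by the two orientations of a curve. This idea goes back to Gabai \cite{G3}, and was used by Ghiggini \cite{Gh} and Ni \cite{NiFibred} to detect fibered knots.

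\begin{lem}\label{lem:Flat}
For a triple in $\mathcal P$ with $G$ not a disk, the polytope $P(N)$ has empty interior.
\end{lem}
\begin{proof}
Choose the product structure so that $\partial\beta=\{p\}\times\partial I$. Let $c\subset G-\{p\}$ be a non-separating simple closed curve or proper arc. By dragging $(p,1)$ around a loop which meets $c$ once, we can arrange that $\beta\cdot(c\times I)=0$. Let $N_0=G^\circ\times I$ be the exterior of $\{p\}\times I$, and identify $\partial N_0$ with $\partial N$.

Let $A^\pm_m\subset N_0$ be the oriented sum of $\pm c\times I$ with $m$ level surfaces. These two surfaces represent opposite classes in $H_2(N_0,\partial N_0)$, and both decompose $N_0$ into a product. Since $P(N_0)$ is a point, Theorem~\ref{thm:Juh}(1) gives
$$c(A^+_m,t)+c(A^-_m,t)=0.$$

Let $\mathcal S^\pm_m$ be the set of surfaces in $N$ which have boundary $\partial A^\pm_m$ and no closed components. It is nonempty: tube $\pm c\times I$ along $\beta$ and add $m$ copies of $R_+(N)$. Choose $S^\pm_m\in\mathcal S^\pm_m$ of largest Euler characteristic, and put
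$$d_\pm(m)=\chi(A^\pm_m)-\chi(S^\pm_m).$$
Since $H_2(N)=0$, we have $[S^\pm_m]=\pm y$ for a fixed nonzero class $y\in H_2(N,\partial N)$. By Theorem~\ref{thm:Juh}(1), the values of $y$ on $P(N)$ lie between $c(S^+_m,t)$ and $-c(S^-_m,t)$. Hence
\begin{equation}\label{eq:Width}
0\ \le\ \max_{z\in P(N)}\langle z,y\rangle-\min_{z\in P(N)}\langle z,y\rangle\ \le\ d_+(m)+d_-(m).
\end{equation}
Oriented sum with $R_+(N)$ shows that the integers $d_\pm(m)$ do not increase with $m$. By (\ref{eq:Width}) they are eventually constant. Fix $m$ in this range, and let $S$ be $S^+_m$ or $S^-_m$.

The surface $S$ gives a taut decomposition $N\rightsquigarrow N'$, by the usual argument \cite[proof of Theorem~3.13]{G1}. Indeed, $N'$ is irreducible because $S$ has no closed components. Up to collars, $R_\pm(N')$ is the oriented sum of $S$ and $R_\pm(N)$. By the choice of $m$, this sum has the largest Euler characteristic allowed by its boundary. So $R_\pm(N')$ is incompressible and norm minimizing.

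Cap off the $m$ inner boundary curves of $S$ to get $\widehat S\subset M$. Then $\widehat S$ continues a taut sequence. The manifold $M'$ obtained by decomposing $M$ along $\widehat S$ is irreducible, since $M$ is irreducible and no component of $\widehat S$ lies in a ball in its interior. By Corollary~\ref{cor:Taut}, $M'$ is taut.

Glue the two ends of $M$ to form $G\times S^1$. Let $\Sigma$ be the oriented sum of $G\times\{0\}$ and the image of $\widehat S$. The complement of $\Sigma$ decomposes along a product annulus or product disk to give $M'$, so $\Sigma$ is norm minimizing. Its class $(m+1)[G]\pm[c\times S^1]$ is represented by an $(m+1)$--fold cover of $G$. Thus
$$\chi(\widehat S)-\chi(c)+\chi(G)=\chi(\Sigma)\ge(m+1)\chi(G).$$
It follows that $\chi(S)\ge\chi(c)+m\chi(G^\circ)=\chi(A^\pm_m)$. So $d_\pm(m)\le0$, and by (\ref{eq:Width}) the class $y$ is constant on $P(N)$.
\end{proof}

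\begin{prop}\label{prop:Product}
For every triple in $\mathcal P$, the exterior $N$ is a product.
\end{prop}
\begin{proof}
Take a counterexample for which $3\,\mathrm{genus}(G)+|\partial G|$ is least. By Lemma~\ref{lem:Disk}, $G$ is not a disk.

A horizontal surface in $N$ caps off to a connected surface in $G\times I$ which has the Euler characteristic of $G$ and projects to $G$ with degree one. This surface is incompressible, hence parallel to $G\times\{0\}$. So cutting along horizontal surfaces produces triples in $\mathcal P$ with the same $G$, and at least one of them is still a counterexample. We may therefore assume that $N$ is horizontally prime.

Let $A\subset N$ be an incompressible product annulus, and let $a$ be its upper end. If $a$ bounds a disk in $G$, then $A$ cuts off a ball containing $\beta$. Decomposing along $A$ shows that this ball belongs to $\mathcal P$. By Lemma~\ref{lem:Disk}, $A$ is parallel to the inner suture.

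If $a$ is essential in $G$, then $A$ is isotopic in $M$ to a vertical annulus, so it decomposes $M$ into products. Suppose that $a$ is not parallel to a boundary component of $G^\circ$. Then the product containing $\beta$ has smaller complexity, so its exterior is a product. This makes $N$ a product, contrary to assumption. Hence $a$ is peripheral in $G^\circ$, and $A$ is parallel to an outer suture.

So $N$ is reduced. Now Theorem~\ref{thm:Juh}(2) contradicts Lemma~\ref{lem:Flat}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:General} and~\ref{thm:Main}]
Let $F$ be a taut Seifert-like surface, and apply Corollary~\ref{cor:Taut} to $M_1$. It shows that $Y_0=Y^*\#Z$, where $Z$ is a rational homology sphere and $\widehat F\subset Y^*$ has taut complement. Hence $\widehat F$ is incompressible and norm minimizing in $Y^*$, and so also in $Y_0$. A union of components of $\widehat F$ either meets $K_0$ once, or is a union of closed components of $F$. Since $H_2(X)\to H_2(Y_0)$ is injective, no such nonempty union is null-homologous. This proves (G1).

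Now suppose that the extension of a Seifert class is the fiber class of a fibration of $Y_0$. Represent the Seifert class by a taut Seifert-like surface $F$. By (G1), $\widehat F$ is taut, so it is isotopic to the fiber \cite{Th}. Thus $(M_1,\gamma_1,\beta_1)$ belongs to $\mathcal P$. By Proposition~\ref{prop:Product}, the complement of $F$ in $X$ is a product. So $K$ is fibered with fiber $F$, which proves (G2).

Theorem~\ref{thm:Main} is case (a) with $\alpha$ the meridian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Aspherical}]
By Theorem~\ref{thm:Main}, $Y$ is irreducible. If $\pi_1(Y)$ were finite, then $Y$ would be elliptic by geometrization, and hence an $L$--space \cite{OSz}. Knots in $L$--spaces have Property G \cite{NiFibred,AiNi,NiSphere}. So $\pi_1(Y)$ is infinite and $Y$ is aspherical. In particular $Y$ is not a lens space, and the last assertion follows from Theorem~\ref{thm:General}(b).
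\end{proof}

\end{document}
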